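\documentclass[12pt]{amsart}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{propo}[lemma]{Proposition}
\newtheorem{con}[lemma]{Conjecture}

\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{defs}[lemma]{Definitions}

\newcommand{\p}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ls}{{\mathcal L}}
\newcommand{\ms}{{\mathcal M}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\bfm}{\mathbf{m}}

\numberwithin{equation}{section}
\numberwithin{table}{section}

\begin{document}

\title[Quasi-homogeneous systems of multiplicity $5$]
{Quasi-homogeneous linear systems on $\p^2$ of multiplicity $5$:
a proof without computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laface and Ugaglia proved, with the help of a computer, the
Harbourne--Hirschowitz conjecture for plane linear systems with one base point
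of arbitrary multiplicity and any number of base points of multiplicity $5$.
We give a short self-contained proof that can be checked by hand.
\end{abstract}

\maketitle

\section*{Introduction}

Let $S$ be the blow-up of the complex projective plane at very general points
$p_1,\ldots,p_n$, with canonical class $K$, line class $H$ and exceptional
curves $E_i$. We write $\ls(d,m_1,\ldots,m_n)$ both for the class
$dH-\sum m_iE_i$ and for its complete linear system. When all $m_i\geq0$, this
is the system of plane curves of degree $d$ with multiplicity at least $m_i$ at
$p_i$. Exponents denote repetitions. A system $\ls(d,m_0,m^r)$, based at
$p_0,\ldots,p_r$, is called \emph{quasi-homogeneous of multiplicity $m$}.

\begin{defs}
For $\ls=\ls(d,m_1,\ldots,m_n)$ put
\[
h(\ls)=h^0(S,\ls),\qquad
\chi(\ls)=\frac{(d+1)(d+2)}{2}-\sum_i\frac{m_i(m_i+1)}{2}.
\]
Thus $h-1$ is the \emph{dimension} and $\chi-1$ is the \emph{virtual
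dimension}. For $d\geq0$, Riemann--Roch gives $h\geq\max\{\chi,0\}$, and $\ls$
is \emph{special} if the inequality is strict.
\end{defs}

A \emph{$(-1)$-curve} is an irreducible curve $C\subset S$ with
$C^2=C\cdot K=-1$. The next notion comes from \cite{cm1}.

\begin{defi}\label{def:-1}
The system $\ls$ is \emph{$(-1)$-special} if there are distinct $(-1)$-curves
$C_j$ with $t_j=-\ls\cdot C_j\geq1$, at least one $t_j$ being $\geq2$, such that
the residual system $\ms=\ls-\sum t_jC_j$ has $\chi(\ms)\geq1$. It is understood
that $\ms$ has non-negative degree, so that it is non-empty.
\end{defi}

Harbourne \cite{ha2} and Hirschowitz \cite{hi} expect no other source of
speciality.

\begin{con}\label{con}
The special systems are exactly the $(-1)$-special ones.
\end{con}

The settled cases include:
\begin{itemize}
\item at most nine points \cite{na,ha1};
\item all multiplicities at most $7$ \cite{ya}, or at most $11$ \cite{dj};
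\item quasi-homogeneous systems of multiplicity at most $3$ \cite{cm1} and of
multiplicity $4$ \cite{se};
\item quasi-homogeneous systems of multiplicity $5$ \cite{lu}, $6$ \cite{ku},
and $7$ to $10$ \cite{du2}.
\end{itemize}
The proofs in the second and fourth items are computer-assisted. For
multiplicity $5$, the induction of Laface and Ugaglia \cite{lu} starts after
degree $150$. A program searches for degenerations in the lower degrees and
leaves more than thirty systems, some of which are then settled by computer
algebra.

We prove their theorem by an induction that starts in degree $17$ and requires
only three systems to be checked separately. Put $k=d-m_0$. The special systems
with many points all have $k\leq6$. The degeneration used in \cite{lu} lowers
$k$, and so eventually runs into them. We use it only for $k\geq14$. For
$7\leq k\leq13$ we cut the polygon of monomials in the other direction. This
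removes four points and lowers $d$ and $m_0$ together, so that $k$ stays above
$6$.

The tools are known, and our contribution is the way they are combined.
Proposition \ref{pro:cut} is a polynomial form of the Ciliberto--Miranda
degeneration \cite{cm1}, with Hirschowitz's transversality argument. Cutting
diagrams of monomials along lines is a method of Dumnicki \cite{du1}.
Proposition \ref{pro:red} is the reduction of Dumnicki and Jarnicki \cite{dj},
stated for graded spaces. We prove all these statements, and we assume no case
of Conjecture \ref{con}.

Section 1 collects the classical facts about $(-1)$-curves. Section 2 treats the
systems with $k\leq6$ or $r\leq8$, and Section 3 describes the degenerations.
Section 4 deduces the main theorem from two lemmas, which are proved in
Section 5.

\section{$(-1)$-Curves}

Since the points are very general, the numbers $h$ and $\chi$, the intersection
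form and the set of classes of $(-1)$-curves are preserved by permutations of
the multiplicities and by the quadratic transformation
\[
\ls(d,m_1,m_2,m_3,m_4,\ldots)\longmapsto
\ls(d+c,m_1+c,m_2+c,m_3+c,m_4,\ldots),
\]
where $c=d-m_1-m_2-m_3$. We write $\sim$ for the equivalence that these
operations generate. Replacing a negative multiplicity by $0$ does not change
$h$.

\begin{lemma}[\cite{cm1}]\label{le:fixed}
Let $\ls$ be non-empty. The $(-1)$-curves $C_j$ with $t_j=-\ls\cdot C_j>0$ are
finite in number and pairwise disjoint. The class $\ms=\ls-\sum t_jC_j$ meets
every $(-1)$-curve non-negatively, and
\begin{equation}\label{eq:fixed}
h(\ms)=h(\ls),\qquad \chi(\ms)=\chi(\ls)+\sum_j\binom{t_j}{2}.
\end{equation}
Moreover, every $(-1)$-special system is special.
\end{lemma}

\begin{proof}
Each $t_jC_j$ lies in the fixed part of $\ls$. Two distinct $(-1)$-curves $C,C'$
in the fixed part are disjoint, because $1=h(C+C')\geq\chi(C+C')=1+C\cdot C'$.
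This gives $\ms\cdot C_j=0$ and \eqref{eq:fixed}. Any other $(-1)$-curve $C$
with $\ms\cdot C<0$ would be in the fixed part, hence disjoint from the $C_j$.
Then $\ls\cdot C=\ms\cdot C<0$, a contradiction.

Formula \eqref{eq:fixed} also holds for any subset of the $C_j$. In the
situation of Definition \ref{def:-1} it gives
$h(\ls)\geq\chi(\ms)>\max\{\chi(\ls),0\}$.
\end{proof}

\begin{propo}[cf.\ \cite{na,ha1}]\label{pro:nine}
A special system with at most nine multiplicities greater than $1$ is
$(-1)$-special.
\end{propo}

\begin{proof}
Let $\ls$ be such a system and take $\ms$ as in Lemma \ref{le:fixed}. By
\eqref{eq:fixed} it suffices to prove that $h(\ms)=\chi(\ms)$. We have
$\ms\cdot E_i=0$ if $E_i$ is one of the $C_j$, and
$0\leq\ms\cdot E_i\leq\ls\cdot E_i$ otherwise. So at most nine multiplicities of
$\ms$ exceed $1$. A general simple point lowers a positive $h$ by one, so we may
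forget the other points.

Thus $\ms=\ls(d,m_1,\ldots,m_n)$ is non-empty and meets all $(-1)$-curves
non-negatively, with $n\leq9$ and $m_1\geq\cdots\geq m_n\geq0$. Put $m_i=0$ for
$i>n$. If $d<m_1+m_2+m_3$, then $n\geq3$ and a quadratic transformation lowers
$d$. As $d$ cannot become negative, we may assume that $d\geq m_1+m_2+m_3$.

We show by induction on $d$ that these inequalities imply $h^1(\ms)=0$ when the
points are general on a smooth cubic $\Gamma$. Semicontinuity then concludes the
proof. Discard the points of multiplicity $0$. If $n\leq2$, take the points to
be coordinate points: they annihilate disjoint sets of coefficients, so the
conditions are independent. If $n\geq3$, then $\ms-\Gamma$ satisfies the same
inequalities, and $\ms|_\Gamma$ is a non-trivial line bundle of degree
$3d-\sum m_i\geq0$. Neither has $h^1$, so $h^1(\ms)=0$.
\end{proof}

\section{Quasi-homogeneous systems with $k\leq6$ or $r\leq8$}

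From now on $\ls=\ls(d,m_0,5^r)$ with $d,m_0,r\geq0$, and $k=d-m_0$. Write
$r=2q+\eta$ with $\eta\in\{0,1\}$. The $q$ quadratic transformations based at
$p_0,p_{2i-1},p_{2i}$ give
\begin{equation}\label{eq:crem}
\ls\sim\ls(d',d'-k,(k-5)^{2q},5^\eta),\qquad d'=d-q(10-k).
\end{equation}

\begin{propo}\label{pro:easy}
If $\ls$ is special and $k\leq6$ or $r\leq8$, then $\ls$ is $(-1)$-special.
\end{propo}

\begin{proof}
Apply Proposition \ref{pro:nine} to the right side of \eqref{eq:crem} if
$k\leq6$, and to $\ls$ itself if $r\leq8$.
\end{proof}

The induction needs one more fact about systems with few points. The symmetry
argument in its proof follows \cite{cm1,lu}.

\begin{propo}\label{pro:base}
Let $d\geq12$, $k\geq7$ and $r\leq8$. If $\ls$ is special, then
$\ls=\ls(14,7,5^6)$ and $h(\ls)=3$.
\end{propo}

\begin{proof}
By Proposition \ref{pro:easy} there is a $(-1)$-curve $C$, of class
$\ls(e,n_0,\ldots,n_r)$, with $t=-\ls\cdot C\geq2$. No $E_i$ meets $\ls$
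negatively, so $0\leq n_i\leq e$. Put $\sigma=n_1+\cdots+n_r$. From
$C\cdot K=-1$ we get $\sigma=3e-n_0-1$, hence
\begin{equation}\label{eq:t}
-t=(d-15)(e-n_0)+(k-10)n_0+5\geq5-3e.
\end{equation}
Therefore $e\geq3$ and $\sigma\geq2e-1\geq5$.

Let $\nu$ be the number of distinct rearrangements of $(n_1,\ldots,n_r)$. Each
of them gives one of the curves $C_j$ of Lemma \ref{le:fixed}, with $t_j=t$. So
\[
0\leq\ms\cdot(E_1+\cdots+E_r)\leq5r-\nu t\sigma,
\]
and $\nu\leq r/2$. A non-constant $r$-tuple has at least $r$ rearrangements.
Hence $n_1=\cdots=n_r=\mu$, with $t\mu\leq5$, and
\[
e^2-n_0^2-r\mu^2=-1,\qquad 3e-n_0-r\mu=1.
\]

If $\mu=2$, then $t=2$, and eliminating $r$ gives $(e-3)^2-(n_0-1)^2=5$. So
$(e,n_0,r)=(6,3,7)$ and $t=70-6d+3m_0\equiv1\pmod3$, a contradiction.

If $\mu=1$, eliminating $r$ gives $(e-n_0-1)(e+n_0-2)=0$. So $n_0=e-1$ and
$r=2e\geq6$. By \eqref{eq:crem} and \eqref{eq:t}, $d'=k-t$ and
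$\ls\sim\ls(k-t,-t,(k-5)^r)$. The class $\ls(5,2^6)\sim H$ is nef, so
$5(k-t)\geq12(k-5)$. This forces $k=7$ and $t=2$. Then
$h(\ls)=h(\ls(5,2^r))=h(\ls(1,2^{r-6}))$ is non-zero only for $r=6$. In that
case it equals $3$, and $d=14$.
\end{proof}

\section{Degeneration of spaces of polynomials}

Let $V\subset\C[x,y]$ be a finite-dimensional space. For a scheme $Z\subset\C^2$
of multiple points, let $V(-Z)$ be the subspace of polynomials vanishing on $Z$.
Let $h(V;\bfm)$ be the minimal dimension of $V(-Z)$ when $Z$ has multiplicities
$\bfm=(m_1,m_2,\ldots)$. The minimum is attained for general points. We say that
$(V;5^r)$ is \emph{non-special} if $h(V;5^r)=\max\{\dim V-15r,0\}$.

We call $V$ \emph{graded of type $(a_0,\ldots,a_n)$} if
$V=\bigoplus_{j=0}^nV_jy^j$ with $V_j\subset\C[x]$ of dimension $a_j$. The $V_j$
are its \emph{rows}, and $V_{\leq j}$, $V_{>j}$, etc.\ are the partial sums of
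the $V_iy^i$. Multiplying by a power of $y$ or replacing $y$ by $1/y$ does not
change $h(V;\bfm)$. So we may reverse a type, or delete zeros at its ends.

For a subspace $W\subset V$, let $\ini W$ be the graded space spanned by the
terms of highest $y$-degree of the elements of $W$. It is the limit of
$\{f(x,ty):f\in W\}$ as $t\to\infty$. If $Z$ has multiplicities $\bfm'$,
semicontinuity gives
\begin{equation}\label{eq:semi}
h(V;\bfm',\bfm)\leq h(V(-Z);\bfm)\leq h(\ini V(-Z);\bfm).
\end{equation}
If $V$ is graded and $Z$ imposes $\rho_j$ independent conditions on
$V_{\leq j}$ (with $\rho_{-1}=0$), then row $j$ of $\ini V(-Z)$ is a subspace of
$V_j$ of codimension $\rho_j-\rho_{j-1}$.

We also use the non-vanishing of the Wronskian in the following form: at a
general point, the non-zero elements of an $a$-dimensional subspace of $\C[x]$
have exactly the vanishing orders $0,1,\ldots,a-1$.

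\begin{defi}
Let $V$ be graded and $\epsilon\in\{0,1\}$. Suppose that for $0\leq j\leq w$ the
row $V_j$ consists of all polynomials of degree less than
$a_j=a_0-\epsilon j>0$. We say that $V$ admits a \emph{$(w,b)$-cut} if
\[
h(V_{<w};5^b)=0\qquad\text{and}\qquad h(V_{\leq w};5^b)=\dim V_{\leq w}-15b.
\]
In this case $\gamma=15b-\dim V_{<w}$ satisfies $0\leq\gamma\leq a_w$.
\end{defi}

\begin{propo}[cf.\ {\cite[Section 3]{cm1}}]\label{pro:cut}
Suppose that $V$ admits a $(w,b)$-cut. If $r\leq b$, then $(V;5^r)$ is
non-special. If $r\geq b$, then
\begin{equation}\label{eq:cut}
h(V;5^r)\leq\max\{h(V_{>w};5^{r-b}),\ h(V_{\geq w};5^{r-b})-\gamma\}.
\end{equation}
In particular, $(V;5^r)$ is non-special if $(V_{>w};5^{r-b})$ and
$(V_{\geq w};5^{r-b})$ are.
\end{propo}

\begin{proof}
A scheme $Z$ of $b$ general $5$-fold points imposes independent conditions
already on $V_{\leq w}$. This proves the first claim. It also shows, since
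$V_{<w}(-Z)=0$, that $\ini V(-Z)=Uy^w\oplus V_{>w}$ with $U\subset V_w$ of
codimension $\gamma$.

Let $Z'$ consist of $r-b$ general $5$-fold points, and let $R\subset V_w$ be the
space of coefficients of $y^w$ in $V_{\geq w}(-Z')$. Then
\[
\dim R=h(V_{\geq w};5^{r-b})-h(V_{>w};5^{r-b}),
\]
and \eqref{eq:semi} gives
\[
h(V;5^r)\leq h(V_{>w};5^{r-b})+\dim(U\cap R).
\]
So it suffices to choose $Z$ in such a way that
$\dim(U\cap R)\leq\max\{\dim R-\gamma,0\}$.

The group $GL_2$ acts on $V_{\leq w}$ by
\[
f\longmapsto(\lambda x+\mu)^{a_0-1}
f\Big(\frac{\alpha x+\beta}{\lambda x+\mu},
\frac{y}{(\lambda x+\mu)^\epsilon}\Big).
\]
On each row this is the usual action on binary forms. Moving $Z$ by the same
change of coordinates, we may therefore replace $U$ by a general translate. It
remains to find translates of $U$ and $R$ that meet properly. Translate them so
that $0$ is a general point for $U$ and $\infty$ is a general point for $R$. The
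non-zero elements of $R$ then have the degrees $a_w-1,\ldots,a_w-\dim R$. Under
$x\mapsto tx$ with $t\to0$, the space $U$ tends to the space of polynomials of
degree less than $a_w-\gamma$. This limit meets $R$ in dimension
$\max\{\dim R-\gamma,0\}$, and \eqref{eq:cut} follows.

The last claim follows from \eqref{eq:cut} and
\[
\dim V-15r=\dim V_{\geq w}-15(r-b)-\gamma\geq\dim V_{>w}-15(r-b).\qedhere
\]
\end{proof}

The second degeneration removes one point at a time.

\begin{propo}[cf.\ \cite{dj}]\label{pro:red}
Let $V$ be graded of type $(a_0,\ldots,a_n)$, and let $u=(u_0,\ldots,u_{m-1})$
be a permutation of $(1,\ldots,m)$, where $m\leq n+1$.
\begin{itemize}
\item[(a)] If $m=n+1$ and $a_j\leq u_j$ for all $j$, then $h(V;m)=0$.
\item[(b)] Suppose that $u_j\leq a_j$ for all $j<m$, with equality whenever
$u_j$ is smaller than some later entry of $u$. Then there is a graded space $V'$
of type
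\[
(a_0-u_0,\ldots,a_{m-1}-u_{m-1},a_m,\ldots,a_n)
\]
such that $h(V;m,\bfm)\leq h(V';\bfm)$ for all $\bfm$.
\end{itemize}
\end{propo}

\begin{proof}
Let $Z$ be the $m$-fold point at $(x_0,1)$, with $x_0$ general. For $i<a_j$
choose $f_{ij}\in V_j$ of order exactly $i$ at $x_0$. We claim that the
polynomials $f_{ij}y^j$ with $j<m$ and $i<\min\{a_j,u_j\}$ are linearly
independent on $Z$. In a non-trivial combination of them, let $i$ be the least
first index that occurs. The coefficient of $(x-x_0)^i$ is a non-zero polynomial
in $y$ with at most $\#\{j:u_j>i\}=m-i$ terms. By Vandermonde, it has order less
than $m-i$ at $y=1$. So the combination does not vanish on $Z$. This proves the
claim, and hence (a).

In case (b) the claim gives $\rho_j\geq u_0+\cdots+u_j$ for $j<m$. We prove the
opposite inequality by induction on $j$. If $u_j=a_j$, use
$\rho_j\leq\rho_{j-1}+a_j$. Otherwise all later entries of $u$ are smaller than
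$u_j$. So on $T=\{i\leq j:u_i\geq u_j\}$ the entries $u_i$ take exactly the
values $u_j,\ldots,m$. The span of the $y^i$, $i\in T$, has a basis
$g_0,g_1,\ldots$ in which $g_s$ has order at least $s$ at $y=1$, and $Z$ imposes
at most $m-s$ conditions on $\C[x]g_s$. The rows in $T$ therefore contribute at
most $m+(m-1)+\cdots+u_j=\sum_{i\in T}u_i$ to $\rho_j$. Each remaining row
$i<j$ contributes at most $a_i=u_i$.

Thus $\rho_j=u_0+\cdots+u_j$ for $j<m$. Since $\rho_{m-1}$ is the length of $Z$,
we have $\rho_j=\rho_{m-1}$ for $j\geq m$. Take $V'=\ini V(-Z)$ and apply
\eqref{eq:semi}.
\end{proof}

\section{The main theorem}

\begin{mainthm}[Laface--Ugaglia \cite{lu}]
For all $d,m_0,r\geq0$, Conjecture \ref{con} holds for $\ls(d,m_0,5^r)$.
Moreover, this system is non-special whenever $r\geq9$ and $d-m_0\geq7$.
\end{mainthm}

The proof rests on two lemmas, proved in Section 5. The first supplies the cuts,
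and the second starts the induction.

\begin{lemma}\label{le:cuts}
Let $V$ be graded, with $V_j$ the space of all polynomials of degree less than
$a_0-\epsilon j$ for $0\leq j\leq w$, where $\epsilon\in\{0,1\}$. Put
$\ell=a_0-5\epsilon$. Then $V$ admits a $(w,b)$-cut in each of the following
cases:
\begin{itemize}
\item[(a)] $b=2s+\epsilon$ with $s\geq1$, and either $w=5$ and
$5s\leq\ell\leq6s$, or $w=4$ and $6s\leq\ell\leq7s$;
\item[(b)] $\epsilon=0$, $b=4$, and $(\ell,w)=(8,7)$ or $(9,6)$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{le:three}
The systems $\ls(16,6,5^9)$, $\ls(16,2,5^{10})$ and $\ls(17,8,5^9)$ are empty.
\end{lemma}

\begin{proof}[Proof of the Main Theorem]
By Lemma \ref{le:fixed} and Proposition \ref{pro:easy}, it is enough to show
that $\ls=\ls(d,m_0,5^r)$ is non-special for $r\geq9$ and $k\geq7$. We use
induction on $r$. The induction hypothesis and Proposition \ref{pro:base} give:
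\begin{itemize}
\item[$(*)$] if $r'<r$, $d'\geq12$ and $d'-m_0'\geq7$, then $\ls(d',m_0',5^{r'})$
is non-special, unless it is $\ls(14,7,5^6)$, which has $h=3$.
\end{itemize}

\medskip\noindent
Step I: $d\leq16$.

The class $\ls(15,5^9)=-5K$ meets every $(-1)$-curve positively, so it has
$h=\chi=1$ by Proposition \ref{pro:nine}. Imposing one more point, or lowering
the degree, makes it empty. This settles $d\leq15$.

The empty system $\ls(16,2,5^{10})$ has $\chi=0$, so its conditions are
independent, and so is any subset of them. This settles $d=16$ for $r=9$,
$m_0\leq5$ and for $r=10$, $m_0\leq2$. Every other system with $d=16$ and
$r\geq9$ is contained in $\ls(16,6,5^9)$ or in $\ls(16,2,5^{10})$, and is empty.

\medskip\noindent
Step II: $d\geq17$ and $k\geq14$.

Put $p_0$ at the point at infinity of the $y$-axis. Then $h(\ls)=h(V;5^r)$ for
\[
V=\langle x^iy^j:\ i+j\leq d,\ j\leq k\rangle.
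\]
Here $\epsilon=1$ and $\ell=d-4\geq13$. For $s=\lfloor\ell/5\rfloor\geq2$ we have
$5s\leq\ell\leq5s+4\leq7s$. So Lemma \ref{le:cuts}(a) gives a $(w,b)$-cut with
$b=2s+1$ and $w\in\{4,5\}$, where $w=4$ if $d=17$. By Proposition \ref{pro:cut}
we may assume that $r\geq b$. The spaces $V_{\geq w}$ and $V_{>w}$ give the
systems
\[
\ls(d-j,m_0,5^{r-b}),\qquad j=w,\ w+1.
\]
They have $d-j\geq12$ and $d-j-m_0\geq8$, so they are non-special by $(*)$. By
Proposition \ref{pro:cut}, so is $\ls$.

\medskip\noindent
Step III: $d\geq17$ and $7\leq k\leq13$.

Put $p_0$ at the point at infinity of the $x$-axis instead, so that
\[
V=\langle x^iy^j:\ i+j\leq d,\ i\leq k\rangle.
\]
Choose $w$ as follows:
\[
\begin{array}{c|ccccccc}
k&7&8&9&10&11&12&13\\ \hline
w&7&6&5&5&4&4&4
\end{array}
\]
Since $w\leq17-k\leq m_0$, the rows $V_0,\ldots,V_w$ all have dimension
$\ell=k+1$. Lemma \ref{le:cuts}, with $\epsilon=0$, gives a $(w,4)$-cut. The
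spaces $V_{\geq w}$ and $V_{>w}$ give the systems
\begin{equation}\label{eq:res}
\ls(d-j,\max\{m_0-j,0\},5^{r-4}),\qquad j=w,\ w+1.
\end{equation}
In these the degree exceeds the first multiplicity by $k$, except for
$(d,k,j)=(17,13,5)$, where it exceeds it by $12$. So $(*)$ and Proposition
\ref{pro:cut} show that $\ls$ is non-special, unless one of the systems
\eqref{eq:res} has degree at most $11$ or equals $\ls(14,7,5^6)$.

Suppose that one of them has degree at most $11$. The system
$\ls(11,3,5^5)\sim\ls(1,1^3,(-1)^2,-3)$ is empty. Hence a system \eqref{eq:res}
of degree at most $11$ is empty if $r\geq10$, and also if $k\leq8$ (add lines
through $p_0$ to reach degree $11$). It is then non-special, and Proposition
\ref{pro:cut} still applies. If $r=9$ and $k\geq9$, then $\ls$ must be
$\ls(17,8,5^9)$ or $\ls(17,7,5^9)$. The first is empty with $\chi=0$, so the
conditions are independent in both.

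Suppose finally that one of the systems \eqref{eq:res} is $\ls(14,7,5^6)$. Then
$k=7$, $r=10$, $d\in\{21,22\}$ and $\gamma=60-56=4$. By $(*)$, the systems
$\ls(13,6,5^6)$, $\ls(14,7,5^6)$ and $\ls(15,8,5^6)$ have $h=0$, $3$ and $10$
respectively. So \eqref{eq:cut} gives $h(\ls)\leq\max\{0,3-4\}=0$ for $d=21$,
and $h(\ls)\leq\max\{3,10-4\}=6=\chi(\ls)$ for $d=22$.
\end{proof}

\section{Proofs of the lemmas}

\begin{proof}[Proof of Lemma \ref{le:cuts}]
(a) Let $n=w-1$ or $w$, and regard $V_{\leq n}$ as a space of sections of a line
bundle on $\C\times\p^1$. A $5$-fold point at $(x_0,0)$ requires the coefficient
of $y^j$ to be divisible by $(x-x_0)^{5-j}$. A $5$-fold point at $(x_0,\infty)$
requires it to be divisible by $(x-x_0)^{5-n+j}$.

Specialize $s+\epsilon$ points to $y=0$ and $s$ points to $y=\infty$, with
distinct $x$-coordinates. Row $j$ has dimension $\ell+\epsilon(5-j)$, and its
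elements must be divisible by a polynomial of degree
\[
(s+\epsilon)(5-j)+s(5-n+j)=(10-n)s+\epsilon(5-j).
\]
Therefore
\[
h(V_{\leq n};5^b)\leq(n+1)\max\{\ell-(10-n)s,\,0\}.
\]
By hypothesis $(10-w)s\leq\ell\leq(11-w)s$. So the bound is $0$ for $n=w-1$. For
$n=w$ it equals $\dim V_{\leq w}-15b$, because
$\dim V_{\leq w}=(w+1)\ell+15\epsilon$ and $(w+1)(10-w)=30$.

(b) Put $k=\ell-1$, so that $k+w=14$. The space $V_{\leq n}$ consists of the
polynomials of bidegree at most $(k,n)$. With four $5$-fold points it gives the
system
\[
\ls(k+n,k,n,5^4)\sim\ls(2k+2n-25,\,k-5,\,n-5,\,0,\,(k+n-15)^3).
\]
For $n=w-1$ the right side has degree $1$ and a point of multiplicity
$k-5\geq2$, so it is empty. For $n=w$ we obtain $h(\ls(3,2,2))=4=8\cdot8-60$ and
$h(\ls(3,3,1))=3=9\cdot7-60$, as required.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:three}]
By \eqref{eq:crem}, $\ls(17,8,5^9)\sim\ls(13,5,4^9)$. So we need to impose nine
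points of multiplicity $5$ in degree $16$, and nine points of multiplicity $4$
in degree $13$. After reversal, the polynomials of degree at most $d$ form a
graded space of type $(1,2,\ldots,d+1)$. Table \ref{tab:red} shows six
applications of Proposition \ref{pro:red}(b) in each case. Each type is obtained
from the one above it by subtracting $u$ from the first entries and deleting the
leading zeros.

\begin{table}[ht]
\caption{The first six points}\label{tab:red}
\footnotesize
\begin{tabular}{ll|ll}
\hline
\multicolumn{2}{c|}{$d=16$, $m=5$}&\multicolumn{2}{c}{$d=13$, $m=4$}\\
type&$u$&type&$u$\\ \hline
$(1,2,\ldots,17)$&$(1,2,3,4,5)$&$(1,2,\ldots,14)$&$(1,2,3,4)$\\
$(6,7,\ldots,17)$&$(5,4,3,2,1)$&$(5,6,\ldots,14)$&$(4,3,2,1)$\\
$(1,3,5,7,9,11,12,\ldots,17)$&$(1,3,5,4,2)$&
$(1,3,5,7,9,10,\ldots,14)$&$(1,3,4,2)$\\
$(3,7,11,12,\ldots,17)$&$(3,5,4,2,1)$&$(1,5,9,10,\ldots,14)$&$(1,4,3,2)$\\
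$(2,7,10,12,14,15,16,17)$&$(2,5,4,3,1)$&$(1,6,8,11,12,13,14)$&$(1,4,3,2)$\\
$(2,6,9,13,15,16,17)$&$(2,5,4,3,1)$&$(2,5,9,12,13,14)$&$(2,4,3,1)$\\
$(1,5,10,14,16,17)$&&$(1,6,11,13,14)$&\\ \hline
\end{tabular}
\end{table}

For the last three points, reverse the type, apply Proposition \ref{pro:red}(b)
three times with $u=(m,m-1,\ldots,1)$, and reverse again. This gives
\[
(1,2,4,5,4,2)\quad\text{for }d=16,\qquad (1,3,5,4,2)\quad\text{for }d=13.
\]

The second type is a permutation of $(1,\ldots,5)$, and the first is termwise at
most the permutation $(1,2,4,6,5,3)$. By Proposition \ref{pro:red}(a), the
systems $\ls(13,5,4^9)$ and $\ls(16,6,5^9)$ are empty.

Finally, a tenth $5$-fold point, with $u=(1,2,4,5,3)$, takes the type
$(1,2,4,5,4,2)$ to $(1,2)$. Proposition \ref{pro:red}(a) with $m=2$ then shows
that $\ls(16,2,5^{10})$ is empty.
\end{proof}

\end{document}
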